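\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{definition}{Definition}
\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hfill$\square$\medskip}
\newcommand{\B}{\{0,1\}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\up}{{\upharpoonright}}
\newcommand{\cl}[1]{\mathrm{#1}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\begin{center}
{\bf\LARGE Zero-One Laws for\\[4pt] Resource-Bounded Dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dimension in exponential space is shown to obey a zero-one law. If $\C$ is $\cl{E}$, $\cl{BPE}$, $\cl{NE}\cap\cl{coNE}$, $\cl{E}^{\cl{NP}}$, or any other class closed under exponential-time combinations of its members, then the dimension of $\C$ in $\cl{ESPACE}$ is $0$ or $1$. The same is true in $\cl{EXPSPACE}$. Such a law was previously known for strong dimension, but not for dimension.

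The proof uses a martingale splitting operator. This operator turns a martingale that wins on a certain combination of finitely many languages into martingales that bet on the separate languages. Each of these martingales depends only on the languages that precede its own, so the languages can be chosen one at a time.

The corresponding time-bounded laws are shown to have no relativizing proof. For every real $\alpha\in[0,1]$ there is an oracle relative to which the dimension and the strong dimension of $\cl{NP}$ in $\cl{EXP}$ both equal $\alpha$.
\end{abstract}

\section{Introduction}

Resource-bounded dimension, introduced by Lutz \cite{LutzDim}, is an effective form of Hausdorff dimension. It measures the size of a set of languages inside a complexity class. Strong dimension \cite{AHLM} is the corresponding form of packing dimension. Both make distinctions that resource-bounded measure cannot. By the zero-one law of \cite{LutzRBM}, a measurable class that is closed under finite variations has measure $0$ or $1$. In contrast, the languages with circuits of size $\alpha 2^n/n$ form a class of dimension $\alpha$ in $\cl{ESPACE}$ \cite{LutzDim}.

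In this example the number $\alpha$ is written into the definition of the class. Fortnow, Hitchcock, Pavan, Vinodchandran, and Wang \cite{FHPVW} asked whether a natural complexity class can have a fractional dimension. They proved that the strong dimension of $\cl{E}$ in $\cl{ESPACE}$ is $0$ or $1$, and likewise for related classes. Their theorem leaves two gaps.

The first gap is dimension itself. The method of \cite{FHPVW} raises the complexity of a string with the help of a constant amount of advice. Some value of the advice is correct infinitely often. This suffices for strong dimension, but dimension requires success at almost every length. The obstacle is real: Miller \cite{Miller} constructed a sequence of constructive dimension $1/2$ that computes no sequence of greater constructive dimension. Zimand \cite{Zimand} showed that two independent sequences of positive dimension do compute one of dimension $1$, but a class is not known to contain such a pair merely because its dimension is positive.

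The second gap is time-bounded dimension. Derandomization gives zero-one laws for the measure \cite{vM} and the dimension \cite{Moser} of $\cl{BPP}$. It gives none for $\cl{NP}$, whose positive dimension is used as a hardness hypothesis \cite{Hitchcock}. To our knowledge, both gaps have remained open.

In this paper we close the first gap. Every class that is closed under exponential-time combinations has dimension $0$ or $1$ in $\cl{ESPACE}$ and in $\cl{EXPSPACE}$ (Theorem~\ref{law}). In fact, if the dimension is positive, then for every martingale within the resource bound and every $\gamma>0$, the class contains a language on whose first $N$ bits the martingale wins at most $2^{N^\gamma}$, for all large $N$.

We also show that no relativizing argument can close the second gap. For every $\alpha\in[0,1]$ there is an oracle relative to which all classes between $\cl{NP}$ and $\cl{PSPACE}$ have dimension and strong dimension $\alpha$ in $\cl{EXP}$ (Theorem~\ref{oracle}).

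Our main tool has an analog in Lutz's theory of resource-bounded measurability \cite{LutzRBM}. That theory is built on {\it splitting operators}, functionals that take an arbitrary martingale and divide its task between two new martingales. Because they accept arbitrary arguments, such operators can be applied in succession. Lutz splits a martingale along a partition of the Cantor space. We split it along the coordinates of a map $(A_1,\dots,A_r)\mapsto B$, in such a way that the martingale assigned to $A_j$ depends only on $A_1,\dots,A_{j-1}$. Once those languages have been chosen in $\cl{ESPACE}$, that martingale is computable in polynomial space, and positive dimension supplies a language $A_j$ that defeats it. In particular, a short prefix of $A_j$ is hard even when long prefixes of the earlier languages are known. The lone sequence in Miller's theorem offers nothing of this kind.

The languages so chosen behave like the blocks of a Chor--Goldreich source \cite{CG}. Deterministic condensers for these sources were constructed by Doron, Moshkovitz, Oh, and Zuckerman \cite{DMOZ} and by Goodman, Li, and Zuckerman \cite{GLZ}. The dispersers in section~\ref{disp} adapt the row-merging idea of \cite{GLZ}. What is new here is that a class of positive dimension contains such a source, and the operator that exploits it.

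We do not determine the dimension of $\cl{E}$ in $\cl{ESPACE}$. The value $0$ would separate $\cl{P}$ from $\cl{PSPACE}$, and the value $1$ would give nearly maximal circuit lower bounds for $\cl{E}$. Our law is not known to apply to $\cl{NE}$, and the unrelativized question for $\cl{NP}$ remains open.

\section{Notation and Martingales}

Logarithms are to base $2$. A language $A$ is identified with its characteristic sequence, and $A\up N$ is its $N$-bit prefix. The $n$th {\it slice} of $A$ is the block of $2^n$ bits that describes the strings of length $n$. The empty string is $\lambda$.

A {\it martingale} is a function $d:\B^*\to[0,\infty)$ with $2d(w)=d(w0)+d(w1)$ for all $w$. We use Ville's inequality \cite[Lemma 3.3]{LutzRBM}: on fair coin tosses, a martingale reaches $t$ times its positive initial value with probability at most $1/t$.

The resource bounds $\Delta=\cl{p},\cl{p}_2,\cl{pspace},\cl{p}_2\cl{space}$ are polynomial time, quasipolynomial time, polynomial space, and quasipolynomial space. A {\it $\Delta$-martingale} is one whose value at $w$ can be approximated to within $2^{-t}$ with these resources, measured in $|w|+t$. The class $R(\Delta)$ consists of the languages $A$ for which $A\up N$ is computable from $0^N$ within the bound $\Delta$. It is $\cl{E}$, $\cl{EXP}$, $\cl{ESPACE}$, and $\cl{EXPSPACE}$, respectively.

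\begin{definition}[\cite{LutzDim,AHLM}]
A martingale $d$ {\it $s$-succeeds} on $A$ if $d(A\up N)\ge 2^{(1-s)N}$ for infinitely many $N$. It {\it strongly $s$-succeeds} on $A$ if this holds for all large $N$.

The {\it dimension} $\dim_\Delta(\C)$ is the infimum of the $s\in[0,1]$ for which one $\Delta$-martingale $s$-succeeds on every member of $\C$. The {\it strong dimension} $\Dim_\Delta(\C)$ is defined in the same way from strong success. We write
\[
\dim(\C\mid R(\Delta))=\dim_\Delta(\C\cap R(\Delta)),
\]
and similarly for $\Dim$.
\end{definition}

A martingale is {\it exact} if its values are positive dyadic rationals. When we speak of an exact $\Delta$-martingale, we mean that these values can be computed without error within the bound $\Delta$. The following lemma is standard \cite{JL}, and it relativizes.

\begin{lemma}\label{exact}
For every $\Delta$-martingale $d$ there is an exact $\Delta$-martingale $d'\ge d$.
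\end{lemma}

\begin{proofof}{Lemma~\ref{exact}}
Compute a multiple $\hat d(w)$ of $2^{-|w|}$ that is within $2^{-|w|}$ of $d(w)$. Put $d'(\lambda)=\hat d(\lambda)+3$ and
\[
d'(wb)=d'(w)+\tfrac12\bigl(\hat d(wb)-\hat d(w\bar b)\bigr),
\]
where $\bar b=1-b$. The accumulated error is at most $2$, so $d'\ge d+1$.
\end{proofof}

\begin{definition}
An {\it exponential-time combination} is a map $\F$ from $r$-tuples of languages to languages such that $\F(A_1,\dots,A_r)\up N$ can be computed in time polynomial in $N$ from $0^N$ and prefixes of $A_1,\dots,A_r$ of length polynomial in $N$. A class is {\it $\cl{E}$-closed} if it is closed under all such maps.
\end{definition}

\begin{example}\label{closed}
To decide a string of length $n$ in $\F(A_1,\dots,A_r)$, it suffices to decide all strings of length $O(n)$ in the $A_j$ and then compute for $2^{O(n)}$ steps. Thus $\cl{E}$, $\cl{E}^{\cl{NP}}$, $\cl{ESPACE}$, and their analogs with polynomial exponents are $\cl{E}$-closed. So are $\cl{BPE}$ and $\cl{BPEXP}$, by error reduction. So are $\cl{NE}\cap\cl{coNE}$ and $\cl{NEXP}\cap\cl{coNEXP}$, by guessing a certificate for each answer.
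\end{example}

\section{Dispersers}\label{disp}

This section concerns finite strings only. We use two published constructions.

\begin{theorem}[\cite{BKSSW,Raz,Zuckerman}]\label{somewhere}
For all $\alpha,\delta\in(0,1)$ there are a constant $D$ and a polynomial-time function that maps each $x\in\B^n$ to $D$ strings, called {\it rows}, of a common length $k=\Theta(n)$, with the following property. If $x$ has min-entropy at least $\alpha n$, then the list of rows is $2^{-\Omega(n)}$-close to a convex combination of distributions in each of which some row has min-entropy at least $(1-\delta)k$.
\end{theorem}

\begin{theorem}[\cite{GUV}]\label{guv}
For all $\ell\ge h$ and $\epsilon>0$ there is an explicit extractor for $\ell$-bit sources of min-entropy $h$ that has error $\epsilon$, seed length $O(\log\ell+\log(1/\epsilon))$, and output length at least $h/2$.
\end{theorem}

We need the second theorem for sets of seeds that depend on the source.

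\begin{lemma}\label{spread}
There is a rational $c\in(0,1)$ with the following property. Whenever $\ell\ge2M$ and $1\le\log\ell\le ck$, there is a function
\[
\Ext:\B^\ell\times\B^k\to\B^M,
\]
uniformly computable in polynomial time, such that the following holds. If $U\subseteq\B^\ell$ has at least $2^{2M}$ elements, and each $u\in U$ is assigned a set $Z_u\subseteq\B^k$ of at least $2^{k-ck+1}$ elements, then
\[
\bigl|\{\Ext(u,z)\mid u\in U,\ z\in Z_u\}\bigr|\ge2^{M-k}.
\]
\end{lemma}

\begin{proofof}{Lemma~\ref{spread}}
Apply Theorem~\ref{guv} with $h=2M$ and $\epsilon=2^{-\lceil ck\rceil}$. For small enough $c$ the seed length is at most $k$. Ignore any surplus seed bits and output bits.

For a uniform $u\in U$ and a uniform seed, the output lies in the displayed set with probability at least $2^{1-ck}$. The density of that set is therefore at least $2^{1-ck}-2^{-ck}\ge2^{-k}$.
\end{proofof}

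Fix this $c$, and let $\delta=c^2/4$.

\begin{definition}
A nonempty set $T\subseteq\B^{\ell_1}\times\dots\times\B^{\ell_r}$ is an {\it $\alpha$-tree} if, for each $(x_1,\dots,x_r)\in T$ and each $j$, there are at least $2^{\alpha\ell_j}$ strings $y$ such that $(x_1,\dots,x_{j-1},y)$ begins a member of $T$.

A function from this product to lists of rows of length $k$ is an {\it $\alpha$-disperser with loss $e$} if, on every $\alpha$-tree, some row takes at least $2^{k-e}$ values.
\end{definition}

The next lemma halves the number of rows at the price of two more arguments. The use of two seeds of different lengths follows \cite{GLZ}.

\begin{lemma}[Merging Lemma]\label{merge}
Fix a rational $\alpha\in(0,1)$ and integers $g\ge2$ and $D\ge1$, and let $k$ be sufficiently large. Put
\[
M=k^g,\qquad \ell=\lceil4M/\alpha\rceil,\qquad k'=\lfloor ck/2\rfloor .
\]
Let $\Ext$ and $\Ext'$ be given by Lemma~\ref{spread} with seed lengths $k$ and $k'$.

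Suppose that $x\mapsto(z_1,\dots,z_{2D})$ is an $\alpha$-disperser with rows of length $k$ and loss $\delta k$. For $u,v\in\B^\ell$ and $1\le i\le D$, let
\[
y_i=\Ext(u,z_{2i-1})\oplus\Ext'(v,z_{2i}\up k').
\]
Then $(u,v,x)\mapsto(y_1,\dots,y_D)$ is an $\alpha$-disperser with loss $2k$.
\end{lemma}

\begin{proofof}{Lemma~\ref{merge}}
Let $T$ be an $\alpha$-tree. If $(u,v)$ begins a member of $T$, then $T_{u,v}=\{x\mid(u,v,x)\in T\}$ is an $\alpha$-tree, so some row takes at least $2^{k-\delta k}$ values on it.

By two applications of the pigeonhole principle, there are an index $\iota$, a set $U$, and sets $V_u$ for $u\in U$, with the following properties. All these sets have at least $2^{4M}/(2D)$ elements, and $z_\iota$ takes at least $2^{k-\delta k}$ values on $T_{u,v}$ whenever $u\in U$ and $v\in V_u$. There are two cases.

\medskip\noindent{\bf I:} $\iota=2i$. Fix one $u\in U$. For each $v\in V_u$, the prefix $z_{2i}\up k'$ takes at least $2^{k'-\delta k}\ge2^{k'-ck'+1}$ values on $T_{u,v}$. By Lemma~\ref{spread}, $\Ext'(v,z_{2i}\up k')$ takes at least $2^{M-k'}$ values on the members of $T$ that begin with $u$. On those members, $\Ext(u,z_{2i-1})$ takes at most $2^k$ values. Hence $y_i$ takes at least $2^{M-k'-k}\ge2^{M-2k}$ values.

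\medskip\noindent{\bf II:} $\iota=2i-1$. For each $u\in U$ choose one $v(u)\in V_u$. There is a string $p(u)\in\B^{k'}$ such that $z_{2i-1}$ takes at least
\[
2^{k-\delta k-k'}\ge2^{k-ck+1}
\]
values on the part of $T_{u,v(u)}$ where $z_{2i}\up k'=p(u)$. The string $\Ext'(v(u),p(u))$ has $M$ bits, so it is constant on a subset of $U$ with at least $2^{3M}/(2D)\ge2^{2M}$ elements. On the corresponding members of $T$, the row $y_i$ is $\Ext(u,z_{2i-1})$ plus a constant. By Lemma~\ref{spread}, it takes at least $2^{M-k}$ values.
\end{proofof}

\begin{lemma}\label{disperser}
For every rational $\alpha\in(0,1)$ and integer $g\ge2$, there are integers $a_1\ge\dots\ge a_r\ge1$ and, for all large $n$, functions
\[
F^{(n)}:\B^{\ell_1}\times\dots\times\B^{\ell_r}\to\B^M
\]
with $\ell_j=\Theta(n^{a_j})$ and $M=\Theta(n^{a_1})$, such that $F^{(n)}$ is a one-row $\alpha$-disperser with loss $2M^{1/g}$. The lengths and the functions are computable in time polynomial in $n$.
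\end{lemma}

\begin{proofof}{Lemma~\ref{disperser}}
Apply Theorem~\ref{somewhere} with parameters $\alpha$ and $\delta/2$ to the uniform distribution on a set of at least $2^{\alpha n}$ strings. Let $I_i$ be the set of values of row $i$ on this set. For large $n$, some component of the convex combination gives probability at least $1/2$ to the event that every row lies in its set $I_i$. Hence some $I_i$ has at least $2^{(1-\delta/2)k-1}\ge2^{k-\delta k}$ elements. We thus have an $\alpha$-disperser with one argument and loss $\delta k$.

Repeat rows until their number is $2^b$ for some $b\ge1$, and apply the Merging Lemma $b$ times. Its hypothesis is preserved because $2k\le\delta k^g$ for large $k$. The exponents $a_j$ are $g^b,g^b,\dots,g,g,1$.
\end{proofof}

\section{Splitting}\label{split}

This section contains the zero-one law. We begin with the operators on which it rests.

\begin{definition}
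Let $\F$ map $r$-tuples of languages to languages. An {\it $(s,\gamma)$-splitting operator} for $\F$ is a list $\Phi_1,\dots,\Phi_r$ of functionals satisfying the following conditions for all exact martingales $d$ and all languages $A_1,\dots,A_r$.
\begin{enumerate}
\item[(i)] Each $\Phi_j(d,A_1,\dots,A_{j-1})$ is a martingale.
\item[(ii)] If $d(\F(A_1,\dots,A_r)\up N)>2^{N^\gamma}$ for infinitely many $N$, then there is a $j$ such that $\Phi_j(d,A_1,\dots,A_{j-1})$ $s$-succeeds on $A_j$.
\end{enumerate}
The operator {\it preserves} $\Delta$ if $\Phi_j(d,A_1,\dots,A_{j-1})$ is a $\Delta$-martingale whenever $d$ is an exact $\Delta$-martingale and $A_1,\dots,A_{j-1}\in R(\Delta)$.
\end{definition}

We first split finite sets. Let $F$ be a one-row $\alpha$-disperser with argument lengths $\ell_1,\dots,\ell_r$, output length $M$, and loss $e$. Let $S\subseteq\B^M$. Put $W_r=F^{-1}(S)$. For $j=r,\dots,1$, let $W_{j-1}$ be the set of tuples $(x_1,\dots,x_{j-1})$ that have at least $2^{\alpha\ell_j}$ extensions $(x_1,\dots,x_j)\in W_j$. Define
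\[
C_j(S;x_1,\dots,x_{j-1})=
\begin{cases}
\{x_j\mid(x_1,\dots,x_j)\in W_j\}&\text{if }(x_1,\dots,x_{j-1})\notin W_{j-1},\\
\emptyset&\text{otherwise.}
\end{cases}
\]
Each of these sets has fewer than $2^{\alpha\ell_j}$ elements.

\begin{lemma}\label{finite}
If $|S|<2^{M-e}$ and $F(x_1,\dots,x_r)\in S$, then $x_j\in C_j(S;x_1,\dots,x_{j-1})$ for some $j$.
\end{lemma}

\begin{proofof}{Lemma~\ref{finite}}
Suppose that the empty tuple is in $W_0$. Then the $r$-tuples whose first $j$ entries lie in $W_j$, for every $j$, form an $\alpha$-tree. The function $F$ maps this tree into $S$, which contradicts the bound on $|S|$.

So the empty tuple is not in $W_0$, while $(x_1,\dots,x_r)\in W_r$. Take the least $j$ with $(x_1,\dots,x_j)\in W_j$.
\end{proofof}

\begin{lemma}[Splitting Lemma]\label{splitting}
For every rational $s\in(0,1)$ and every $\gamma>0$, there is an exponential-time combination $\F$ that has an $(s,\gamma)$-splitting operator preserving $\cl{pspace}$ and $\cl{p}_2\cl{space}$.
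\end{lemma}

\begin{proofof}{Lemma~\ref{splitting}}
Let $\alpha=s/2$, and fix an integer $g\ge2$ with $2/g<\gamma$. Let $F_i$ be the disperser of Lemma~\ref{disperser} for $n=2^{2^i}$. Write $\ell_{1,i},\dots,\ell_{r,i}$ for its argument lengths and $M_i$ for its output length. We use only indices $i\ge i_0$, where $i_0$ is a large constant. All these lengths then increase with $i$. For fixed $i$ they are polynomially related, and
\begin{equation}\label{past}
\ell_{j',i-1}=O\bigl(\sqrt{\ell_{j,i}}\bigr)\qquad\text{for }j'\ge j.
\end{equation}

Define $\F(A_1,\dots,A_r)$ to be the concatenation $y_{i_0}y_{i_0+1}\cdots$ of the blocks
\[
y_i=F_i(A_1\up\ell_{1,i},\dots,A_r\up\ell_{r,i}).
\]
For $i>i_0$, the block $y_i$ begins at a position $N_i=\Theta(\sqrt{M_i})$. Hence $\F$ is an exponential-time combination.

Let $d$ be an exact martingale, and let $e_i=2M_i^{1/g}+1$. For $w\in\B^{N_i}$, let
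\[
S_i(w)=\{y\in\B^{M_i}\mid d(wy')\ge2^{e_i}d(w)\text{ for some prefix $y'$ of $y$}\}.
\]
By Ville's inequality, $|S_i(w)|\le2^{M_i-e_i}$. So Lemma~\ref{finite} applies to $F_i$ and $S_i(w)$.

The first $N_i$ bits of $\F(A_1,\dots,A_r)$ are determined by the prefixes $A_{j'}\up\ell_{j',i-1}$. The functional $\Phi_j$ is given only $A_1,\dots,A_{j-1}$, so it tries all possibilities for the other prefixes. For each tuple
\[
h=(h_j,\dots,h_r),\qquad h_{j'}\in\B^{\ell_{j',i-1}},
\]
let $w_h$ be the string of length $N_i$ obtained by using $h_{j'}$ as the prefix of $A_{j'}$ for $j'\ge j$. For $i>i_0$, put
\[
T_{j,i}=\bigcup_h C_j\bigl(S_i(w_h);A_1\up\ell_{1,i},\dots,A_{j-1}\up\ell_{j-1,i}\bigr).
\]
Write $\ell=\ell_{j,i}$. By \eqref{past}, $|T_{j,i}|\le2^{\alpha\ell+O(\sqrt\ell)}$, where the implied constant does not depend on $d$ or the languages.

We bet on these sets in the usual way (see, e.g., the cover martingales of \cite{HSS}). For a string $v$, let $d_{j,i}(v)$ be $2^{\lceil(1-s)\ell\rceil}$ times the probability that a uniformly random infinite extension of $v$ has its $\ell$-bit prefix in $T_{j,i}$. This is a martingale. If $i_0$ is large enough, then
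\begin{equation}\label{initial}
d_{j,i}(\lambda)\le2^{1-s\ell}|T_{j,i}|\le2^{-\alpha\ell/2}.
\end{equation}
We may therefore define the martingale
\[
\Phi_j(d,A_1,\dots,A_{j-1})=\sum_{i>i_0}d_{j,i}.
\]
This gives condition (i). Two things remain to be checked.

\medskip\noindent{\bf 1.} {\it Condition (ii) holds.} Let $B=\F(A_1,\dots,A_r)$. Suppose that $y_i\in S_i(B\up N_i)$ for only finitely many $i$. Then for $N_i\le N\le N_{i+1}$ we have
\[
\log d(B\up N)\le O(1)+\sum_{i'\le i}e_{i'}=O(M_i^{1/g})=O(N^{2/g}),
\]
which is less than $N^\gamma$ for all large $N$.

Under the hypothesis of (ii), then, $y_i\in S_i(B\up N_i)$ for infinitely many $i$. For each $j$, the string $B\up N_i$ is one of the strings $w_h$. By Lemma~\ref{finite}, there is a $j$ such that $A_j\up\ell_{j,i}\in T_{j,i}$ for infinitely many $i$. For each such $i$,
\[
d_{j,i}(A_j\up\ell_{j,i})\ge2^{(1-s)\ell_{j,i}}.
\]
So $\Phi_j(d,A_1,\dots,A_{j-1})$ $s$-succeeds on $A_j$.

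\medskip\noindent{\bf 2.} {\it The space bounds are preserved.} We have $d_{j,i}(v)\le2^{|v|}d_{j,i}(\lambda)$. By \eqref{initial}, to approximate the sum at $v$ to within $2^{-t}$ we need only the terms with $\ell_{j,i}=O(|v|+t)$.

Each such term is computed by a constant number of nested loops that count or search through strings of length polynomial in $|v|+t$. The loops evaluate $F_{i'}$ for $i'\le i$, evaluate $d$ on strings of polynomial length, and read prefixes of $A_1,\dots,A_{j-1}$ of polynomial length. If the last two tasks can be done in polynomial or quasipolynomial space, then so can the whole computation.
\end{proofof}

We now apply the components of the operator in succession.

\begin{theorem}\label{amplify}
Let $\Delta$ be $\cl{pspace}$ or $\cl{p}_2\cl{space}$, and let $\C$ be an $\cl{E}$-closed class with $\dim(\C\mid R(\Delta))>0$. For every $\Delta$-martingale $d$ and every $\gamma>0$, there is a language $B\in\C\cap R(\Delta)$ such that
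\[
d(B\up N)\le2^{N^\gamma}\qquad\text{for all large }N.
\]
\end{theorem}

\begin{proofof}{Theorem~\ref{amplify}}
By Lemma~\ref{exact} we may take $d$ to be exact. Fix a rational $s$ with $0<s<\dim(\C\mid R(\Delta))$, and let $\F$ and $\Phi_1,\dots,\Phi_r$ be given by the Splitting Lemma.

Suppose that $A_1,\dots,A_{j-1}\in\C\cap R(\Delta)$ have been chosen. Then $\Phi_j(d,A_1,\dots,A_{j-1})$ is a $\Delta$-martingale. By the choice of $s$, there is a language $A_j\in\C\cap R(\Delta)$ on which it does not $s$-succeed.

After $r$ such steps, let $B=\F(A_1,\dots,A_r)$. Both $\C$ and $R(\Delta)$ are $\cl{E}$-closed, so $B\in\C\cap R(\Delta)$. Condition (ii) gives the required bound.
\end{proofof}

\begin{theorem}[Zero-One Law]\label{law}
If $\C$ is $\cl{E}$-closed, then each of $\dim(\C\mid\cl{ESPACE})$ and $\dim(\C\mid\cl{EXPSPACE})$ is $0$ or $1$.
\end{theorem}

\begin{proofof}{Theorem~\ref{law}}
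Suppose that $\dim(\C\mid R(\Delta))>0$. By Theorem~\ref{amplify} with $\gamma=1/2$, no $\Delta$-martingale $s$-succeeds on all of $\C\cap R(\Delta)$ for any $s<1$.
\end{proofof}

Example~\ref{closed} now yields the following.

\begin{corollary}
Each of $\cl{E}$, $\cl{BPE}$, $\cl{NE}\cap\cl{coNE}$, and $\cl{E}^{\cl{NP}}$ has dimension $0$ or $1$ in $\cl{ESPACE}$. Each of $\cl{EXP}$, $\cl{BPEXP}$, $\cl{NEXP}\cap\cl{coNEXP}$, and $\cl{EXP}^{\cl{NP}}$ has dimension $0$ or $1$ in $\cl{EXPSPACE}$.
\end{corollary}

The next consequence uses the quantitative bound in Theorem~\ref{amplify}.

\begin{corollary}\label{circuits}
If $\dim(\cl{E}\mid\cl{ESPACE})>0$, then some language in $\cl{E}$ requires circuits of more than $2^n/n$ gates at every large length $n$.
\end{corollary}

\begin{proofof}{Corollary~\ref{circuits}}
By the standard count of circuits of fan-in two, $t=\lfloor2^n/n\rfloor$ gates compute at most $2^{t\log t+O(t)}$ functions of $n$ variables. For large $n$ this is at most $2^{2^n-2^n/n}$.

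For each such $n$, let $d_n$ have initial value $2^{-n}$, bet only on slice $n$, and divide its capital equally among these functions. The sum $d$ of the $d_n$ is a pspace-martingale. If slice $n$ of $B$ has a circuit of at most $t$ gates, then $d(B\up(2^{n+1}-1))\ge2^{2^n/n-n}$. Apply Theorem~\ref{amplify} with $\gamma=1/2$.
\end{proofof}

\section{Fractional Dimension}

The operator of section~\ref{split} counts exponentially large sets, which a time-bounded martingale cannot afford to do. We now show that the time-bounded laws fail relative to an oracle. As usual, relativized $\cl{PSPACE}$ machines ask queries of polynomial length. Fix a real $\alpha\in[0,1]$.

The oracle is chosen at random and has two parts. The first hides random languages $X_1,X_2,\dots$ in $\cl{NP}$ behind random witnesses, in the manner of random oracle arguments such as \cite{KM}. The second consists of hints that let a martingale predict a fraction $1-\alpha$ of every language in $\cl{PSPACE}$. A hint draws on some of the hidden data only if the query displays knowledge of those data or of later ones.

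Let $H(n)=n^{\lceil\log n\rceil}$ and $\theta(n)=\lceil2^{\sqrt n}\rceil$. Fix $n_0$ so large that the following hold for all $n\ge n_0$.
\begin{enumerate}
\item[(a)] $H(n)^3<2^n$.
\item[(b)] If $2^{n'}\le H(n)$, then $H(n')\le n$.
\item[(c)] $H(n)^3(2^n+1)2^{-\theta(n)}\le2^{-H(n)}$.
\end{enumerate}
Let $M_1,M_2,\dots$ list the deterministic oracle machines. We code tuples so that a code is at least as long as each string in the tuple.

\begin{construction}\label{con}
{\it Cells.} For each pair $(j,m)$ with $j\ge1$, $m\ge2$, and $m^j\le2^{m/2}$, cut $\B^m$ into $h=m^j$ lexicographic intervals whose sizes differ by at most $1$. These are the {\it cells} of $(j,m)$, and $h$ is their {\it height}. Number all cells $1,2,\dots$ in order of height, then of $j$, then of position. For every $H$, at most $H^3$ cells have height at most $H$.

The following random choices are independent. Each cell is {\it marked} with probability $1-\alpha$. Each string $x$ in a cell of $(j,m)$ receives a uniform bit $X_j(x)$ and a uniform {\it witness} $y_{j,x}\in\B^{m^j}$. The bits and witnesses in cell $t$ make up its {\it content} $K_t$. We set $X_j(x)=0$ at lengths where $j$ has no cells.

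We put $\langle0,j,x,y_{j,x}\rangle$ into the oracle $O$ whenever $X_j(x)=1$. Thus every $X_j$ is in $\cl{NP}^O$.

\medskip\noindent{\it Hints.} We define hints of scale $n$ by recursion on $n\ge n_0$. They will be coded by strings of length at least $2^n$, and they will depend only on the contents and marks of cells of height at most $H(n)$.

Fix $e\le n$. Let $Y=Y_{e,n}\in\B^{2^n}$ record, for each $x\in\B^n$, whether $M_e^O$ accepts $x$ without asking a query longer than $H(n)$. By (a) and (b), $Y$ is determined by the contents of the cells of height at most $H(n)$ and the marks of the cells of height at most $n$.

Let $t_0$ and $t_1$ be the numbers of cells of height at most $n$ and at most $H(n)$, respectively. For $t_0\le t\le t_1$ and $|w|\le2^n$, put
\[
P_t(w)=\Pr[\,w\text{ is a prefix of }Y\mid K_1,\dots,K_t\text{ and the marks}\,].
\]
For $t_0<t\le t_1$, say that $w$ {\it unlocks} $t$ if some prefix $w'$ of $w$ satisfies
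\[
P_t(w')>2^{\theta(n)}P_{t-1}(w').
\]

Let $f(w)$ be the largest cell that $w$ unlocks, or $t_0$ if there is none. A cell $t>t_0$ is {\it heavy} for $(e,n)$ if $f(Y\up i)=t$ for at least $2^n/n^3$ values of $i<2^n$. At most $n^3$ cells are heavy for $(e,n)$. Let $Q$ be the set of cells in $(t_0,t_1]$ that are marked or heavy for $(e,n)$.

For $|w|<2^n$, the {\it hint} for $(e,n,w)$ is the following pair $(t,b)$. The cell $t$ is the largest member of $Q$ that $w$ unlocks, or $t_0$ if there is none. The bit $b$ maximizes $P_t(wb)$, with ties resolved in favor of $0$. By (a), the hint can be written with $n+1$ bits. We put $\langle1,e,n,w,i,0^{2^n}\rangle$ into $O$ if its $i$th bit is $1$.
\end{construction}

Given the marks and $K_1,\dots,K_{t-1}$, the expectation of $P_t(w')$ is $P_{t-1}(w')$. By Markov's inequality, every $w$ that is determined by these data satisfies
\begin{equation}\label{unlock}
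\Pr[\,w\text{ unlocks }t\,]\le(2^n+1)2^{-\theta(n)}.
\end{equation}

\begin{lemma}\label{upper}
With probability $1$, relative to $O$, $\Dim_{\cl{p}}(\cl{PSPACE})\le\alpha$.
\end{lemma}

\begin{proofof}{Lemma~\ref{upper}}
Fix $e\le n$. Call a position $i<2^n$ {\it good} if $f(Y\up i)\in Q\cup\{t_0\}$, and let $G_i$ be the number of good positions below $i$.

Condition on all contents and on the marks of the cells of height at most $n$. This fixes $Y$, $f$, and the heavy cells. A position that belongs to $t_0$ or to a heavy cell is good. Every other cell accounts for fewer than $2^n/n^3$ positions, and these are good exactly when the cell is marked. The squares of these numbers of positions sum to at most $2^{2n}/n^3$. By Hoeffding's inequality,
\[
\Pr\bigl[G_i<(1-\alpha)i-2^n/\sqrt n\bigr]\le\exp(-2n^2).
\]
By the Borel--Cantelli lemma, we may assume that
\begin{equation}\label{good}
G_i\ge(1-\alpha)i-2^n/\sqrt n
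\end{equation}
for all large $n$, all $e\le n$, and all $i\le2^n$.

Fix a rational $\epsilon\in(0,1)$, and put $D=\theta(n)H(n)^3$. Let $d_e$ be the martingale with initial value $1$ that plays as follows on each slice $n\ge\max\{e,n_0\}$. Having seen the part $w$ of the slice, it reads the hint $(t,b)$ for $(e,n,w)$. If the hints with first component $t$ have been wrong at most $D$ times so far in this slice, it bets a fraction $1-\epsilon$ of its capital on $b$. Otherwise it does not bet. On any slice $n$, it loses at most $(D+1)(H(n)^3+1)=2^{o(n)}$ bets.

Suppose that the slice is $Y_{e,n}$. We claim that $d_e$ bets at every good position $i$. Let $w=Y\up i$ and $t=f(w)$. Then $t$ is the first component of the hint. We have $P_{t_1}(w)=1$, and $w$ unlocks no cell after $t$, so $P_t(w)\ge2^{-D}$. Each earlier wrong hint with first component $t$ has at least halved $P_t$. There are thus at most $D$ such hints, as claimed.

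Now let $L\in\cl{PSPACE}^O$. For some $e$, slice $n$ of $L$ is $Y_{e,n}$ for all large $n$. Summing \eqref{good} over the slices gives
\[
\log d_e(L\up N)\ge(1-\alpha)\log(2-\epsilon)\,N-o(N).
\]
The martingales $d_e$ are uniformly computable in polynomial time relative to $O$, and $d_e$ makes no bet before slice $e$. So $\sum_e2^{-e}d_e$ is a $\cl{p}^O$-martingale. It strongly $s$-succeeds on all of $\cl{PSPACE}^O$ for every $s>1-(1-\alpha)\log(2-\epsilon)$. Let $\epsilon\to0$.
\end{proofof}

\begin{lemma}\label{lower}
With probability $1$, relative to $O$, $\dim_{\cl{p}_2}(\cl{NP})\ge\alpha$.
\end{lemma}

\begin{proofof}{Lemma~\ref{lower}}
A {\it predictor} is an oracle machine, with a clock $2^{m^k}$ for some $k\ge1$, that is given the bits of a language preceding a string of length $m$ and outputs a rational probability for the next bit. (An invalid output counts as $1/2$.) At each step its capital is multiplied by twice the probability it gave to the actual bit.

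By Lemma~\ref{exact}, every $\cl{p}_2^O$-martingale is bounded by a constant multiple of the capital of a predictor. There are countably many predictors. So it suffices to fix one, put $j=7k$, and prove that almost surely its capital on $X_j\up N$ is at most $2^{(1-\alpha)N+o(N)}$.

Let $m$ be large and $h=m^j$. While betting on slice $m$, the predictor can reach only hints of scales $n\le m^k$. Call a cell of $(j,m)$ {\it protected} if it is unmarked and is not heavy for any $(e,n)$ with $e\le n\le m^k$. Call it {\it profitable} if some initial part of the cell multiplies the capital by more than $2^h$. We show that almost surely, for all large $m$, no protected cell is profitable.

Condition on the marks. The family $\eta$ of the sets of heavy cells for $e\le n\le m^k$ has at most
\[
(H(m^k)^3+1)^{m^{5k}}\le2^{m^{6k}}
\]
possible values. Fix one such value $\eta$, and fix an unmarked cell $t$ of $(j,m)$ that occurs in none of its sets.

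Call a scale $n\le m^k$ {\it near} if $H(n)\ge h$. For a near scale, $n<h\le H(n)$, so $t_0<t\le t_1$. The hints of the other scales $n\le m^k$ depend only on cells before $t$.

We define two oracles on the strings that the predictor can reach.
\begin{itemize}
\item $O^\eta$ is obtained from $O$ by using $\eta$ in place of the true heavy sets when forming $Q$ at the near scales. The functions $P_t$ are not changed. When $\eta$ is the true family, $O^\eta$ agrees with $O$.
\item $O'$ is obtained from $O^\eta$ by deleting the witness strings of all cells $t'\ge t$, and by forming the hints of the near scales from $\{t'\in Q\mid t'<t\}$ in place of $Q$.
\end{itemize}
The oracle $O'$ is determined by $K_1,\dots,K_{t-1}$, and so is the part of $X_j$ that precedes cell $t$.

Run the predictor on cell $t$ with oracle $O'$. By Ville's inequality, the cell is profitable in this run with probability at most $2^{-h}$. The run asks at most $2^{m+m^k}$ queries, all determined by $K_1,\dots,K_{t-1}$ and the bits $X_j(x)$ in cell $t$. Such a query can receive a different answer from $O^\eta$ in only two ways.
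\begin{enumerate}
\item[1.] It names the witness of a string in a cell $t'\ge t$. That witness is independent of the query and has at least $h$ bits. So this has probability at most $2^{-h}$.
\item[2.] It asks about a hint for some $(e,n,w)$ with $n$ near, and $w$ unlocks a cell $t'\ge t$ in $Q$. Since $t\notin Q$, we have $t'>t$, so the query is determined by $K_1,\dots,K_{t'-1}$. By \eqref{unlock} and (c), summed over $t'$, this has probability at most $2^{-H(n)}\le2^{-h}$.
\end{enumerate}
If neither happens for any query, then the runs with $O'$ and $O^\eta$ coincide.

Summing over $t$ and $\eta$, the probability that some protected cell of $(j,m)$ is profitable is at most
\[
m^{7k}\cdot2^{m^{6k}}\cdot\bigl(1+2^{m+m^k}\bigr)\cdot2^{-m^{7k}}.
\]
These bounds have a finite sum, so the Borel--Cantelli lemma gives the assertion about protected cells.

It remains to count the other cells. By Hoeffding's inequality and the Borel--Cantelli lemma, almost surely, for all large $m$ and all $i\le h$, at most $(1-\alpha)i+h^{2/3}$ of the first $i$ cells of $(j,m)$ are marked. At most $m^{5k}=o(h)$ further cells are unprotected. Each cell has $(1+o(1))2^m/h$ elements, and the capital at most doubles at each bit. The protected cells together contribute a factor of at most $2^{h^2}$, and $h^2=o(2^m)$.

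Hence the first $i$ bits of slice $m$ multiply the capital by at most $2^{(1-\alpha)i+o(2^m)}$, uniformly in $i$. Multiplying over the slices gives the required bound.
\end{proofof}

\begin{theorem}\label{oracle}
For every real $\alpha\in[0,1]$ there is an oracle relative to which every class $\C$ with $\cl{NP}\subseteq\C\subseteq\cl{PSPACE}$ satisfies
\[
\dim(\C\mid\cl{EXP})=\Dim(\C\mid\cl{EXP})=\dim_{\cl{p}}(\C)=\Dim_{\cl{p}}(\C)=\alpha .
\]
\end{theorem}

\begin{proofof}{Theorem~\ref{oracle}}
Take an oracle that satisfies Lemmas~\ref{upper} and~\ref{lower}. Since $\cl{PSPACE}\subseteq\cl{EXP}$ relative to every oracle, each of the four quantities lies between $\dim_{\cl{p}_2}(\cl{NP})$ and $\Dim_{\cl{p}}(\cl{PSPACE})$.
\end{proofof}

When $0<\alpha<1$, the class $\cl{NP}$ has positive dimension but $\cl{p}$-measure $0$ relative to this oracle. Thus no relativizing argument derives the hypothesis that $\cl{NP}$ does not have $\cl{p}$-measure $0$ from the hypothesis that it has positive dimension.

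\end{document}
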